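\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\aS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cls}[1]{\textup{\textsf{#1}}}
\newcommand{\sharpP}{\cls{\#P}}
\newcommand{\GapP}{\cls{GapP}}
\newcommand{\CeqP}{\cls{C$_=$P}}
\newcommand{\PP}{\cls{PP}}
\newcommand{\PH}{\cls{PH}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\coNP}{\cls{coNP}}
\newcommand{\Ptime}{\cls{P}}
\newcommand{\Sigmap}{\Sigma^{\textup{p}}}
\newcommand{\Sel}{\textup{\textsc{SignedSelection}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title[Symmetric group characters are hard: a short proof]{A short proof that the symmetric group characters\\ are as hard as the polynomial time hierarchy}
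\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikenmeyer, Pak and Panova proved that vanishing of the symmetric group characters is $\CeqP$-complete, that nonnegativity is $\PP$-complete, and that the squared character is not in $\sharpP$ unless the polynomial hierarchy collapses. We give a short proof of these theorems, which starts from Boolean circuits and uses no representation theory beyond the Frobenius formula. The reduction preserves values exactly. It therefore also proves their conjecture that the character is $\GapP$-complete under many-one reductions, even for unary input.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\chi^\la$ be the irreducible character of the symmetric group $\aS_n$ indexed by $\la\vdash n$. Orthogonality of the character table gives two ways to write $n!$ as a sum of squares of integers:
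\[
n!\ =\ \sum_{\nu\vdash n}\chi^\nu(1)^2
\qquad\text{and}\qquad
n!\ =\ \sum_{\pi\in\aS_n}\chi^\la(\pi)^2 .
\]
Each term of the first sum counts pairs of standard Young tableaux. One may ask what the terms of the second sum count. Ikenmeyer, Pak and Panova showed that, under a standard assumption, they count no objects that can be written down and recognized in polynomial time.

\begin{theorem}[\cite{IPP}]\label{thm:main}
Suppose that one of the functions $(\la,\pi)\mapsto\chi^\la(\pi)^2$ and $(\la,\pi)\mapsto|\chi^\la(\pi)|$ belongs to $\sharpP$. Then $\coNP=\CeqP$ and $\PH=\Sigmap_2$.
\end{theorem}

They obtained this from the first half of the following result.

\begin{theorem}[\cite{IPP}]\label{thm:complete}
Under polynomial time many-one reductions, $\{(\la,\pi)\mid\chi^\la(\pi)=0\}$ is $\CeqP$-complete and $\{(\la,\pi)\mid\chi^\la(\pi)\ge0\}$ is $\PP$-complete. The second language is thus $\PH$-hard under Turing reductions.
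\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. We deduce them from a single stronger statement, which confirms the conjecture in \cite[\S5.3]{IPP}.

\begin{theorem}\label{thm:exact}
For every $f\in\GapP$ there is a polynomial time algorithm which, on input $w$, outputs a partition $\la\vdash n$ and a permutation $\pi\in\aS_n$ such that
\[
\chi^\la(\pi)\ =\ f(w).
\]
\end{theorem}

The permutation is written out in full, so $n$ is polynomial in $|w|$.

The idea is as follows. The Frobenius formula counts, with signs, the ways to pack the cycles of $\pi$ into the rows of $\la$. We give each node of a circuit its own row, and choose the cycle lengths so that filling this row amounts to choosing a state of the node. One additional long row receives all unused cycles. A single cycle is shortened by one, and this produces the minus sign.

\subsection{Related work}\label{ss:related}
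The closest work is the original proof in \cite{IPP}, which is also outlined in the survey~\cite{Pan}. It first quotes a chain of three parsimonious reductions leading from circuits to 3D-matchings. It then joins two matching instances into a 4D-matching instance, encodes the latter as a set partition problem, perturbs the item sizes, and realizes a difference of two set partition counts as a character value. We compare the two proofs in~\S\ref{ss:compare}.

Earlier, Hepler~\cite{Hep} proved that computing the character is $\sharpP$-hard in unary. His thesis is also cited for $\PP$-completeness of a decision version in \cite[\S7]{PP}, and for $\GapP$-completeness in \cite{PR}. We follow the account in \cite{IPP}, where $\GapP$-completeness under many-one reductions is left open. Pak and Panova \cite[\S7]{PP} used two-row shapes to prove that vanishing is $\NP$-hard in binary.

Several ideas below are borrowed. Reading the Frobenius formula as a signed count of packings, and using divisibility to remove most of its terms, are taken from \cite{IPP}; see also \cite{Hep,PP}. Our minus sign is the one in the two-row formula used in \cite{PP}, and Proposition~\ref{pro:collapse} is the collapse argument of \cite{IPP}. Items whose sizes complement those of their intended partners come from the \textsc{4-Partition} reduction in~\cite{GJ}. Expressing consistency by disjointness is as old as \cite{Kar}. Lemma~\ref{lem:sizes} is a classical construction of a set with distinct sums of three elements. See \cite{BC} for denser such sets, and \cite{AFSW} for a recent use of Sidon sets in a hardness proof.

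\section{Preliminaries}

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$. The rows of a partition $\la=(\la_0\ge\la_1\ge\dots\ge\la_k)$ are numbered from~$0$, and $\sigma$ always denotes a permutation of $\{0,1,\dots,k\}$.

\subsection{Representation theory}
Let $\la\vdash n$ be as above, and let $\pi\in\aS_n$ have cycles of lengths $\mu_1,\dots,\mu_m$. The \emph{Frobenius formula} \cite[4.10]{FH} states that $\chi^\la(\pi)$ is the coefficient of $\prod_{i=0}^k x_i^{\la_i+k-i}$ in
\[
\prod_{0\le i<j\le k}(x_i-x_j)\ \cdot\ \prod_{c=1}^m\big(x_0^{\mu_c}+\dots+x_k^{\mu_c}\big).
\]
Call the cycles \emph{items} and their lengths \emph{sizes}. Different items may have equal sizes. A \emph{packing} is a permutation $\sigma$ together with an assignment of the items to \emph{bins} $0,\dots,k$, such that
\begin{equation}\label{eq:bin}
\text{the items in bin $i$ have total size }\ \la_i+\sigma(i)-i
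\end{equation}
for every $i$. The first product above equals $\sum_\sigma\sgn(\sigma)\prod_i x_i^{k-\sigma(i)}$, so expanding both products gives
\begin{equation}\label{eq:frob}
\chi^\la(\pi)\ =\ \sum_{\text{packings}}\sgn(\sigma).
\end{equation}
The item sizes add up to $n$, and so do the numbers $\la_i+\sigma(i)-i$. Hence \eqref{eq:bin} holds for $i=0$ as soon as it holds for all $i\in[k]$.

\section{Computational complexity}

\subsection{Counting classes and the collapse of the polynomial hierarchy}
A function is in $\sharpP$ if it counts witnesses of polynomial length that can be checked in polynomial time, and it is in $\GapP$ if it is a difference of two $\sharpP$ functions. The classes $\CeqP$ and $\PP$ consist of the languages $\{w\mid f(w)=0\}$ and $\{w\mid f(w)\ge0\}$, respectively, with $f\in\GapP$; see~\cite{FFK}. The class $\coNP$ consists of the zero sets of $\sharpP$ functions, so $\coNP\subseteq\CeqP$.

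We quote two facts. The first is Toda's theorem $\PH\subseteq\Ptime^{\PP}=\Ptime^{\sharpP}$ \cite{Tod}. The second is that a polynomial time algorithm, on inputs of a given length, is simulated by a Boolean circuit of fan-in at most two which can be built in time polynomial in that length \cite[\S6.1]{AB}.

\begin{proposition}\label{pro:collapse}
If the zero set of some $\sharpP$ function is $\CeqP$-hard under many-one reductions, then $\coNP=\CeqP$ and $\PH=\Sigmap_2$.
\end{proposition}

\begin{proof}
This zero set lies in $\coNP$, which is closed under many-one reductions. Hence $\CeqP=\coNP$. A nondeterministic machine can guess the answer $z$ to a $\sharpP$ query $F(y)$, and confirm it with the $\CeqP$ query ``$F(y)-z=0$''. Thus $\PH\subseteq\Ptime^{\sharpP}\subseteq\NP^{\CeqP}=\NP^{\coNP}=\Sigmap_2$.
\end{proof}

\subsection{Signed selections}
We pass from circuits to characters through one intermediate problem.

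\medskip
\noindent Problem $\Sel$:
\begin{itemize}
\item Input: Integers $k,N\ge1$ in unary, and disjoint finite sets $Q_1,\dots,Q_k$ of \emph{options}. Each option $s$ comes with a set $T_s\subseteq[N]$ of at most three \emph{tokens}, and with a bit $\eps_s$ that is $0$ unless $s\in Q_1$.
\item Output: The sum of $(-1)^{\eps_{s_1}}$ over all \emph{selections}, that is, over all tuples $(s_1,\dots,s_k)\in Q_1\times\dots\times Q_k$ for which $T_{s_1},\dots,T_{s_k}$ are pairwise disjoint.
\end{itemize}

\section{Main result}

\subsection{Characters and selections}
Fix an instance of $\Sel$. Put $r:=N^4+k+2$ and $M:=r^5$, and for $T\subseteq[N]$ let
\[
a(T)\ :=\ \sum_{t\in T}\big(r+t\,r^2+t^2r^3+t^3r^4\big).
\]

\begin{lemma}\label{lem:sizes}
Each $a(T)$ is a multiple of $r$ with $0\le a(T)<M$. If $a(T)=a(T')$ and $|T'|\le3$, then $T=T'$.
\end{lemma}

\begin{proof}
The numbers $0$, $|T|$, $\sum_{t\in T}t$, $\sum_{t\in T}t^2$, $\sum_{t\in T}t^3$ are at most $N^4<r$, so they are the base~$r$ digits of $a(T)$. This proves the first claim. It also shows that $a(T)=a(T')$ forces $T$ and $T'$ to have the same cardinality and the same first three power sums. If this cardinality is at most three, Newton's identities give $\prod_{t\in T}(z-t)=\prod_{t\in T'}(z-t)$.
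\end{proof}

\begin{proposition}\label{pro:char}
From an instance of $\Sel$ one can compute, in polynomial time, a pair $(\la,\pi)$ such that $\chi^\la(\pi)$ is the output of the instance.
\end{proposition}

\begin{proof}
Set $\la_i:=(4k-i)M$ for $i\in[k]$. Let $\pi$ be a permutation whose cycles are the following items:
\begin{itemize}
\item for each token $t\in[N]$, an item of size $a(\{t\})$;
\item for each $i\in[k]$ and each option $s\in Q_i$, an item of size $\la_i-a(T_s)-\eps_s$;
\item one \emph{filler} of size $8k^2M$.
\end{itemize}
Every option has size at least $\la_k-M\ge2kM$. Let $n$ be the total size of the items, and put $\la_0:=n-\la_1-\dots-\la_k$. The filler ensures that $\la_0\ge4k^2M>\la_1$, so $\la\vdash n$. All these numbers are bounded by a polynomial in the length of the instance, so $(\la,\pi)$ can be written down in polynomial time. By \eqref{eq:frob}, it suffices to give a sign-preserving bijection between packings and selections.

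Consider a packing and a bin $i\in[k]$. Since $|\sigma(i)-i|\le k<M$, the total size in this bin lies strictly between $M$ and $4kM$. This leaves no room for the filler or for two options, while all the tokens together have size less than $M$. So the bin holds exactly one option $s$, say $s\in Q_j$, and some set $T$ of tokens. Condition \eqref{eq:bin} now reads
\[
\sigma(i)-i+\eps_s\ =\ (i-j)M\ +\ a(T)-a(T_s).
\]
The right side is divisible by $r$, and the left side has absolute value at most $k+1<r$. So both sides vanish. As $|a(T)-a(T_s)|<M$, we get $j=i$ and $a(T)=a(T_s)$, and then $T=T_s$ by Lemma~\ref{lem:sizes}. We have shown that for every $i\in[k]$,
\begin{equation}\label{eq:forced}
\text{bin $i$ consists of an option $s_i\in Q_i$ and the tokens in $T_{s_i}$,\ \ and\ \ } \sigma(i)=i-\eps_{s_i}.
\end{equation}
No token lies in two bins, so $(s_1,\dots,s_k)$ is a selection. Moreover, $\sigma$ is the identity if $\eps_{s_1}=0$, and the transposition $(0\ 1)$ if $\eps_{s_1}=1$. Thus $\sgn(\sigma)=(-1)^{\eps_{s_1}}$.

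Conversely, given a selection, rule \eqref{eq:forced} determines $\sigma$ and the contents of bins $1,\dots,k$, and all remaining items must go to bin $0$. Then \eqref{eq:bin} holds for all $i\in[k]$, and hence also for $i=0$. So every selection comes from exactly one packing.
\end{proof}

\subsection{Selections and circuits}

\begin{proposition}\label{pro:circuit}
Let $f\in\GapP$. From $w$ one can compute, in polynomial time, an instance of $\Sel$ with output $f(w)$.
\end{proposition}

\begin{proof}
Write $f$ as a difference of two $\sharpP$ functions, pad their witnesses in a unique way to a common length $q$, and simulate the two verifiers with $w$ fixed. This gives circuits $A$ and $B$ of fan-in at most two, on the same $q$ input nodes, with
\[
f(w)\ =\ \sum_{x\in\{0,1\}^q}\big(A(x)-B(x)\big).
\]
Feed the outputs of $A$ and $B$ along two wires into a new node, the \emph{root}. Replace all fan-out by binary trees of copy gates, each with one incoming and two outgoing wires. Now every node meets at most three wires. Number the nodes $1,\dots,k$, starting with the root.

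Let $Q_i$ be the set of \emph{states} of node $i$. Each state puts a bit on every wire meeting its node:
\begin{itemize}
\item an input node has two states, $0$ and $1$, and puts this bit on its outgoing wire, if it has one;
\item a gate has one state for each assignment of bits to its incoming wires, and puts the value it computes on its outgoing wires;
\item the root has two states, which put $(1,0)$ and $(0,1)$ on the wires from $A$ and $B$.
\end{itemize}
Set $\eps_s:=1$ for the root state $(0,1)$, and $\eps_s:=0$ for all other states.

Create two tokens $(e,0)$ and $(e,1)$ for every wire $e$, and number all tokens $1,\dots,N$. If a state $s$ puts the bit $b$ on $e$, then let $T_s$ contain $(e,b)$ when $e$ leaves the node of $s$, and $(e,1-b)$ when $e$ enters it. Thus $|T_s|\le3$. Only the two ends of $e$ use the tokens of $e$, and they use different tokens precisely when they put the same bit on $e$.

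Hence a selection is a choice of one state per node such that the two ends of every wire agree. The circuit is acyclic, so such a choice is determined by the states $x\in\{0,1\}^q$ of the input nodes. It exists if and only if $A(x)\ne B(x)$, and in this case its sign is $A(x)-B(x)$. Summing over $x$ gives $f(w)$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Proposition~\ref{pro:circuit} and then Proposition~\ref{pro:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Packings have polynomial length and can be checked in polynomial time. Counting them separately for even and for odd $\sigma$, we see from \eqref{eq:frob} that the character is in $\GapP$. (Give it the value $-1$ on malformed inputs.) So the two languages lie in $\CeqP$ and $\PP$, respectively. For each $f\in\GapP$, Theorem~\ref{thm:exact} reduces $\{w\mid f(w)=0\}$ to the first language and $\{w\mid f(w)\ge0\}$ to the second. The last claim follows from $\PH\subseteq\Ptime^{\PP}$.
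\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both functions have the same zero set as the character, and this set is $\CeqP$-hard by Theorem~\ref{thm:complete}. Now apply Proposition~\ref{pro:collapse}.
\end{proof}

\section{Additional remarks}

\subsection{Unary and binary input}
Instead of $(\la,\pi)$, one may give $\la$ and the cycle type of $\pi$ as lists of parts, written in unary or in binary. Our reduction can write its output in either format, because $n$ is polynomially bounded. In either format, packings still have polynomial length and can be checked in polynomial time. So all three theorems hold for these encodings as well. In particular, both problems \textsc{ComputeCharUnary} and \textsc{ComputeCharBinary} of \cite[\S5.3]{IPP} are $\GapP$-complete under parsimonious many-one reductions.

\subsection{Comparison with the original proof}\label{ss:compare}
Three changes account for the savings.

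First, bin $0$ accepts whatever is left over. In \cite{IPP}, each unused hyperedge needs a bin of its own, completed by dummy items. Permuting equal bins and equal dummy items then multiplies the count by a product of factorials, which is why that reduction is not parsimonious. Here there are no dummy items, and each selection gives one packing.

Second, Lemma~\ref{lem:sizes} lets an option use any three tokens, so no partite structure is needed. This allows us to start from circuits, where subtraction takes a single node. The three reductions leading to 3D-matchings and the join construction are no longer required.

Third, bin $0$ also absorbs the change in size caused by the transposition $(0\ 1)$. The sign therefore needs only the term $-\eps_s$ in the size of one item. This replaces the perturbed set partition instance of \cite[\S4.4]{IPP} and the auxiliary character identities of \cite[\S4.1]{IPP}.

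\end{document}
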